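\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\zz}{\mathcal Z}
\newcommand{\zzhat}{\widehat{\mathcal Z}}
\newcommand{\wa}{\mathcal W_{\mathcal A}}
\newcommand{\R}{\mathbb R}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Bfoam}{\operatorname{Bord}^{\mathrm{foam}}}
\newcommand{\Bstr}{\operatorname{Bord}^{\mathrm{str}}}
\newcommand{\Brib}{\operatorname{Bord}^{\mathrm{rib}}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
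\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Orbifold defect TQFTs in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalised orbifolds of defect TQFTs exist in every dimension, but general constructions of defects in the orbifold theory have been confined to dimensions 2 and 3. We give such a construction in every dimension and codimension, for orbifold data that need not be special. A defect label is a finite list of defects of the original theory, subject to finitely many Pachner identities. The resulting defect TQFT contains the original theory, and in dimension 3 it recovers the orbifold graph TQFT of Carqueville, Mulevi\v{c}ius, Runkel, Schaumann and Scherl. We also show that an orbifold of an orbifold is again an orbifold, with all its defects. The topological input is a Pachner theorem for coloured triangulations and their dual foams.
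\end{abstract}

\tableofcontents

\section{Introduction and summary}

Given an $n$-dimensional defect TQFT $\zz$ and an orbifold datum $\A$, the generalised orbifold $\zz_\A$ is computed by labelling the Poincar\'e dual of a triangulation with $\A$ and applying $\zz$ \cite{FFRS,CR,CRS}. The axioms for $\A$ say that Pachner moves do not change the answer. In \cite{CRS} this is carried out for all $n$, but the output is a closed TQFT. It has no defects, and in particular the construction cannot be repeated.

Defects of orbifold theories are known in low dimensions. For $n=2$ they are the bimodules of \cite{CR}. For $n=3$ and a \textsl{special} orbifold datum $\A$, the main theorem of \cite{CMRSS1} provides a graph TQFT
\begin{equation}\label{eq:graph}
\zzhat^\Gamma_\A\colon \Brib_3(\wa)\lra\Vect
\end{equation}
whose line defects are the objects of a ribbon category $\wa$; see \cite{MR,CMRSS2} for the Reshetikhin--Turaev case. Carqueville and M\"uller \cite{CM} added surface defects, again for $n=3$ and special data, by constructing a 3-category $\mathcal T_\orb$. They expect analogues in all dimensions, and they leave open the completion property $(\mathcal T_\orb)_\orb\cong\mathcal T_\orb$. We know of no general construction for $n\geqslant4$; compare the survey \cite{Ca}. Related work includes the framed theory of condensations \cite{GJF} and the state sum models with defects of \cite{LY,Me}.

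In this paper we remove the restrictions on the dimension, on the codimension of the defects and on the orbifold datum, and we prove the completion property for TQFTs in every dimension. There are three steps.

\subsubsection*{Foams and neutral Pachner moves}

Colour the vertices of a triangulation, and erase from the Poincar\'e dual all walls between vertices of the same colour. The result is a stratification with generic singularities, which we call a \textsl{foam}. Its strata need not be cells. A Pachner move is determined by a partition $P\sqcup Q$ of the vertices of an $(n+1)$-simplex, and we call it \textsl{neutral} if some colour occurs in both $P$ and $Q$. Theorem~\ref{thm:moves} says that every foam comes from a coloured triangulation, and that two coloured triangulations give isomorphic foams if and only if they are related by neutral moves. Both statements hold relative to the boundary.

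For one colour this is an ordered version of the theorems of Pachner and Casali \cite{Pa,Cas}. Foams dual to vertex colourings appear in the work of Rubinstein and Tillmann \cite{RT}. Moves for stratified manifolds were given by Crane and Yetter \cite{CY}, for triangulations in which the strata are subcomplexes, and in dimension 3 in \cite{Me,CM}, for transversal triangulations. Neutral moves are ordinary Pachner moves, and there are finitely many types of them in each dimension.

\subsubsection*{Orbifold defect TQFTs}

We organise defect labels into a semi-simplicial set $K$ whose $k$-simplices label strata of codimension $k$. An \textsl{orbifold datum of shape $K$} assigns a defect of $\zz$ to every $K$-coloured simplex, in such a way that $\zz$ is invariant under neutral moves. The idea that defects should obey coloured versions of the orbifold axioms is taken from \cite{MR,CMRSS1,CM}. Our main result, Theorem~\ref{thm:main}, is that for every $n$ such a datum defines a symmetric monoidal functor
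\begin{equation}
\zz_\A\colon\Bfoam_n(K)\lra\Vect\,,
\end{equation}
and likewise a functor on bordisms whose strata have arbitrary singularities and normal bundles. If $K$ is a point, this includes the orbifolds of \cite{CRS}. For $n=3$, every object of $\wa$ gives a datum whose shape is a triangle. This recovers \eqref{eq:graph}, with coupons as point insertions (Proposition~\ref{prop:graph}).

\subsubsection*{Orbifold completion}

All orbifold data together are the labels of one theory $\zz_\orb$. In Theorem~\ref{thm:completion} we show that $\zz$ and all $\zz_\A$ factor through it, and that orbifold data can be composed:
\begin{equation}
(\zz_\A)_\B\cong\zz_{\A\circ\B}\,.
\end{equation}
It follows that $\zz_\orb$ and $(\zz_\orb)_\orb$ factor through each other. This is a statement about TQFTs. We do not construct an $n$-category of orbifold defects, and we do not claim the equivalence of 3-categories conjectured in \cite{CM}.

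\medskip

Section~\ref{sec:top} introduces foams and coloured triangulations and states the Pachner theorem, whose proof is in Appendix~\ref{app}. Section~\ref{sec:defect} explains how defect TQFTs evaluate foams. Section~\ref{sec:orb} contains the orbifold construction and its consequences.

\section{Topological preliminaries}\label{sec:top}

Here we describe the stratified bordisms that we use and their presentations by triangulations. We fix $n\geqslant2$ and write $[k]=\{0,\dots,k\}$. Manifolds, maps and triangulations are piecewise linear (PL), see \cite{RS}. Apart from local models, manifolds are compact. The \textsl{carrier} of a point in a simplicial complex is the simplex containing it in its interior. A subcomplex is \textsl{full} if it contains every simplex whose vertices it contains.

\subsection{Foams}

A \textsl{label set} is a semi-simplicial set $K=(K^0,\dots,K^n)$. Thus $x\in K^k$ has a face $x|_J\in K^{|J|-1}$ for every non-empty $J\subset[k]$, and taking faces is transitive. The label set of non-empty subsets of $[k]$ is denoted $\langle k\rangle$.

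Let $E^k=\R^{k+1}/\R(1,\dots,1)$. For $s\in E^k$, let $J(s)\subset[k]$ be the set of indices at which $s$ is maximal. The sets $\{s\mid J(s)=J\}$ stratify $E^k$ and have codimension $|J|-1$. For $x\in K^k$ we write $E_x$ for this stratified space, with the stratum $J$ labelled by $x|_J$ and the stratum $\{i<j\}$ cooriented from $i$ to $j$.

\begin{definition}
A \textsl{$K$-foam} of dimension $m\leqslant n$ is a stratified $m$-manifold with labelled strata and with cooriented strata of codimension 1, such that every point has a neighbourhood isomorphic to a neighbourhood of the origin in
\[
E_x\times\R^{m-k}\qquad\text{or}\qquad E_x\times\R^{m-k-1}\times\R_{\geqslant0}
\]
for some $x\in K^k$.
\end{definition}

Strata of codimension 1 are \textsl{walls}. The germs of top-dimensional strata at a point are the \textsl{regions} at that point, and the coorientations order them totally. This is the local order of \cite{CMRSS1}.

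The boundary of a foam is a foam. It has a collar on which the stratification is a product, because the usual proof of the collaring theorem \cite[Ch.\,2]{RS} patches local collars and so respects strata. Hence there is a symmetric monoidal category $\Bfoam_n(K)$. Its objects are closed oriented $K$-foams of dimension $n-1$, and its morphisms are isomorphism classes of oriented $n$-dimensional $K$-foams with parametrised boundary.

\subsection{Coloured triangulations}

\begin{definition}
A \textsl{$K$-colouring} of a simplicial complex assigns to each simplex $\sigma$ a label $x_\sigma\in K^r$, for some $r$, and a surjection $\pi_\sigma$ from the vertices of $\sigma$ to $[r]$. For a face $\tau\subset\sigma$ and $J=\pi_\sigma(\tau)$, we require that $x_\tau=x_\sigma|_J$ and that $\pi_\tau$ is the restriction of $\pi_\sigma$, with $J$ renumbered in increasing order. We call $\pi_\sigma(v)$ the \textsl{colour} of $v$ in $\sigma$.

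An \textsl{ordering} of a coloured complex is a total order on the vertices of each simplex, compatible with faces, for which all $\pi_\sigma$ are weakly increasing.
\end{definition}

Colourings pull back along arbitrary simplicial maps. A $\langle k\rangle$-colouring is just a map from the vertices to $[k]$.

Let $T$ be a coloured triangulation of a manifold. For a point $p$ of a simplex $\sigma$, the \textsl{weight} $s_j(p)$ is the sum of its barycentric coordinates at the vertices of colour $j$. We write $J(p)$ for the set of colours of maximal weight. Pulling back along $s\colon\sigma\to E_{x_\sigma}$ stratifies and labels each simplex, compatibly with faces. The result is the \textsl{dual foam} $T^\vee$.

\begin{lemma}\label{lem:dual}
$T^\vee$ is a $K$-foam with boundary $(\partial T)^\vee$.
\end{lemma}

\begin{proof}
Let $p$ have carrier $\sigma$, with $x=x_\sigma\in K^r$. The weights $s_0,\dots,s_r$ of the colours occurring in $\sigma$ are defined on the star of $\sigma$, and near $p$ no other colour has maximal weight. Choose one vertex of $\sigma$ of each colour. A point of the star is determined by the class of $s$ in $E^r$ together with its barycentric coordinates at all vertices not chosen, since all coordinates sum to 1. These functions identify a neighbourhood of $p$ with an open subset of
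\[
E_x\times\R^{\dim\sigma-r}\times\operatorname{cone}(\lk\sigma)\,.
\]
The last factor is a Euclidean space or half-space. Finally, $E_x$ is isomorphic to $E_{x|_J}\times\R^{r+1-|J|}$ near each point of its stratum $J$.
\end{proof}

For each $\sigma$ we choose an interior point $\hat\sigma$ at which all its colours have equal weight, and we form the derived subdivision $\sd T$ and the Poincar\'e dual with these points. On the open cell dual to $\sigma$, the set $J(p)$ consists of the colours of $\sigma$. So $T^\vee$ is the Poincar\'e dual with the walls between equal colours erased.

A \textsl{presentation} of a foam $M$ is an ordered coloured triangulation $T$ with an isomorphism $T^\vee\cong M$.

\subsection{Local moves}

\begin{definition}
Let $T$ be an ordered coloured triangulation of an $m$-manifold, and let $V$ be an ordered coloured $(m+1)$-simplex whose vertices are partitioned into faces $P$ and $Q$. Suppose that $P*\partial Q$, with its colouring and ordering, is a subcomplex of $T$, and that $Q\notin T$. The Pachner move that replaces $P*\partial Q$ by $\partial P*Q$ is \textsl{neutral} if
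\[
\pi_V(P)\cap\pi_V(Q)\neq\varnothing\,.
\]
We write $T\sim T'$ if $T$ and $T'$ are related by finitely many neutral moves and an isomorphism fixing the boundary.
\end{definition}

For instance, let $m=2$ and let there be two colours, so that $T^\vee$ is a surface with curves on it. The moves that are not neutral are the 1-3 moves that create or delete a circle and the 2-2 moves that reconnect two arcs.

\begin{theorem}\label{thm:moves}
Let $K$ be a label set.
\begin{enumerate}
\item Let $M$ be a $K$-foam and $t$ a presentation of $\partial M$, which may be empty. Then $t$ extends to a presentation $T$ of $M$ in which $t$ is full.
\item Let $T,T'$ be ordered coloured triangulations with $\partial T=\partial T'$. Then $T^\vee\cong T'^\vee$ relative to the boundary if and only if $T\sim T'$.
\end{enumerate}
The same holds for oriented foams and triangulations.
\end{theorem}

To prove (ii) we connect $T$ and $T'$ by stellar subdivisions that preserve the dual foam, and then break these into neutral moves. Part (i) is proved cell by cell. The details are not used elsewhere and are given in Appendix~\ref{app}.

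\subsection{Arbitrary stratifications}\label{subsec:strat}

Neutral moves also control stratifications that are not foams. Let $M$ be a manifold with a finite filtration $F^0\subset F^1\subset\dots\subset F^N=M$ by closed subpolyhedra. The \textsl{level} of a point is the least $j$ such that it lies in $F^j$. A triangulation is \textsl{flag-like} if every $F^j$ is a full subcomplex. In this case the level of a point is the largest level of a vertex of its carrier, and every linear subdivision is again flag-like.

Consider a $K$-colouring of a flag-like triangulation in which every $\pi_\sigma$ numbers the levels occurring in $\sigma$ in increasing order. It passes to any linear subdivision, by pulling back along a map that sends each vertex to a vertex of the same level in its carrier. A \textsl{$K$-stratified manifold} is a filtered manifold with a class of such colourings, where two are identified if they agree on a common subdivision. An ordered representative of the class is a \textsl{presentation}. Informally, a flag of $r+1$ incident germs of strata is labelled by an element of $K^r$. For example, any surface in a 4-manifold, locally flat or not, defines a $\langle1\rangle$-stratification.

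A product $\Sigma\times[0,1]$ is $K$-stratified by pulling back from $\Sigma$. Oriented $K$-stratified bordisms with collars of this form make up a symmetric monoidal category $\Bstr_n(K)$.

\begin{proposition}\label{prop:strat}
Every presentation $t$ of the boundary of a $K$-stratified bordism extends to a presentation of the bordism in which $t$ is full. Any two presentations $T,T'$ extending $t$ satisfy $T\sim T'$.
\end{proposition}

This is proved in Section~\ref{app:boundary}.

\section{Defect TQFTs}\label{sec:defect}

The orbifold construction uses a defect TQFT only through its values on foams. In this section we isolate that part of the theory. We write $\Vect$ for the category of vector spaces over a field $\Bbbk$.

\begin{definition}
A \textsl{foam TQFT} with label set $D$ is a symmetric monoidal functor $\zz\colon\Bfoam_n(D)\to\Vect$. It \textsl{factors through} a foam TQFT $\zz'$ with label set $D'$ if there are a map of label sets $h\colon D\to D'$ and a monoidal natural isomorphism $\zz\cong\zz'\circ h_*$, where $h_*$ relabels strata.
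\end{definition}

We read the definition of a defect TQFT in \cite{CRS} in the PL category, which makes no difference for $n\leqslant3$. Every defect TQFT then restricts to a foam TQFT. Indeed, the ambient orientation and the order of the regions orient all strata of an oriented foam, just as for the dual of an ordered triangulation in \cite{CRS,CMRSS1}. For $k<n$, let $D^k$ be the set of decorations of $E^k\times\R^{n-k}$ allowed by the defect data. Let $D^n$ be the set of pairs of decorations of $E^n$, one for each orientation, that agree away from the origin. An oriented $D$-foam is then a decorated defect bordism.

\begin{example}\label{ex:count}
Let $\Bbbk$ have characteristic 0. Let $D^k$ consist of the finite categories $C$ with object set $[k]$ in which every $C(i,i)$ is a group and $C(i,j)=\varnothing$ for $i>j$. Faces are full subcategories. In particular, each top-dimensional stratum $R$ of a $D$-foam carries a finite group $G_R$. A \textsl{field} assigns to each wall, labelled $C$, an element of $C(0,1)$, such that $f_{02}=f_{12}f_{01}$ around each stratum of codimension 2. Let $\zz(\Sigma)$ be spanned by the fields on $\Sigma$, and for $M\colon\Sigma\to\Sigma'$ set
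\[
\zz(M)(f)=\prod_R|G_R|^{\chi(R\cap\Sigma)-\chi(R)}\sum_{F|_\Sigma=f}F|_{\Sigma'}\,,
\]
where $F$ runs over fields on $M$. Fields glue and the exponents are additive, so this is a foam TQFT. On bordisms without walls it is invertible.
\end{example}

\section{Orbifold defect TQFTs}\label{sec:orb}

We fix a foam TQFT $\zz$ with label set $D$. We define orbifold data of arbitrary shape (Section~\ref{subsec:data}), construct their TQFTs (Section~\ref{subsec:constr}), and prove the completion property (Section~\ref{subsec:completion}). Section~\ref{subsec:graph} treats the relation to \cite{CMRSS1}.

\subsection{Orbifold data}\label{subsec:data}

An ordered $K$-coloured $k$-simplex is a pair $y=(x,\pi)$ of a label $x\in K^r$ and a weakly increasing surjection $\pi\colon[k]\to[r]$. A \textsl{tile} is an ordered $D$-coloured linear subdivision of a standard simplex. Tiles allow composite defects, as the line defect completion of \cite{CMRSS1} does in codimension~2.

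A \textsl{rule} $\A$ of shape $K$ assigns a $k$-dimensional tile $\A(y)$ to each such $y$ with $k\leqslant n$, compatibly with restriction to faces. If $T$ is an ordered $K$-coloured triangulation, then replacing each simplex by its tile gives an ordered $D$-coloured subdivision $\A[T]$ of $T$. A rule is \textsl{elementary} if each tile is a single simplex whose vertices have distinct colours, that is, an element of $D^k$. In this case $\A[T]^\vee$ is the Poincar\'e dual of $T$, labelled by $\A$.

\begin{definition}\label{def:datum}
An \textsl{orbifold datum of shape $K$} for $\zz$ is a rule $\A$ such that
\begin{equation}\label{eq:axiom}
\zz\big(\A[P*\partial Q]^\vee\big)=\zz\big(\A[\partial P*Q]^\vee\big)
\end{equation}
for every ordered coloured $(n+1)$-simplex $(x,\pi)$ and every partition $[n+1]=P\sqcup Q$ with $\pi(P)\cap\pi(Q)\neq\varnothing$. The two balls are viewed as bordisms from $\varnothing$ to their common boundary, and the identity is imposed for both orientations.
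\end{definition}

\begin{remark}
A label of codimension $r$ contributes $\binom{n+1}{r+1}$ tiles and $2\binom{n+1}{r}(2^{n+1}-2^r)$ identities, in addition to those of its faces. Elementary data of shape $\langle0\rangle$ are the orbifold data of \cite[Def.\,3.5]{CRS}. For $n=3$ and $r=0$ the count gives the 30 oriented Pachner moves. The bubble and lune identities that define special orbifold data are not imposed.
\end{remark}

\begin{example}
For the theory of Example~\ref{ex:count}, define an elementary rule of shape $D$ by $\A(C,\pi)=\pi^*C$, where $(\pi^*C)(a,b)=C(\pi a,\pi b)$ for $a\leqslant b$. Then $\zz(\A[T]^\vee)$ counts flat assignments of morphisms to the edges of $T$, with a factor $|G|^{-1}$ for each vertex not in the incoming boundary, where $G$ is the group at that vertex.

Both sides of \eqref{eq:axiom} equal the corresponding count on the whole simplex $V=P*Q$. Indeed, let $p\in P$ and $q\in Q$ have the same colour. The morphism on the edge $pq$ is invertible, so a flat assignment on $V$ is freely determined by this morphism and a flat assignment on $V\setminus q$. If $|Q|>1$, the same data determine a flat assignment on $P*\partial Q$, which is a cone with apex $p$. If $Q=\{q\}$, then $P*\partial Q=V\setminus q$, and the choices on $pq$ cancel the factor for $q$. The other side is symmetric.

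So $\A$ is an orbifold datum with labels of every codimension. Its bulk theories are the untwisted Dijkgraaf--Witten theories; compare the counting invariants of \cite{LY}.
\end{example}

\subsection{Definition of orbifold defect TQFTs}\label{subsec:constr}

Let $\A$ be an orbifold datum of shape $K$, and let $M\colon\Sigma\to\Sigma'$ be a morphism in $\Bfoam_n(K)$ or in $\Bstr_n(K)$. By Theorem~\ref{thm:moves} and Proposition~\ref{prop:strat}, the objects $\Sigma,\Sigma'$ have presentations $t,t'$, and any such pair extends to a presentation $T$ of $M$. Set
\begin{equation}
\Psi_t^{t'}(M):=\zz\big(\A[T]^\vee\big)\colon\ \zz\big(\A[t]^\vee\big)\lra\zz\big(\A[t']^\vee\big)\,.
\end{equation}

\begin{proposition}
The map $\Psi_t^{t'}(M)$ does not depend on $T$. For composable morphisms,
\begin{equation}\label{eq:compose}
\Psi_{t'}^{t''}(M')\circ\Psi_t^{t'}(M)=\Psi_t^{t''}(M'\circ M)\,.
\end{equation}
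\end{proposition}

\begin{proof}
By Theorem~\ref{thm:moves} and Proposition~\ref{prop:strat}, it suffices to compare $T$ and $T'$ that differ by one neutral move. Then $\A[T]$ and $\A[T']$ differ only in a ball, where they are the two sides of \eqref{eq:axiom}. Glue presentations of the identity cylinders of $\A[t]^\vee$ and $\A[t']^\vee$ to both. This does not change the value of $\zz$, and it puts the ball in the interior. The closure of the complement of the ball is now a coloured triangulated manifold, so its dual is a foam $N$ by Lemma~\ref{lem:dual}. The two values are obtained by inserting the two sides of \eqref{eq:axiom} into $\zz(N)$, and hence they agree.

For \eqref{eq:compose}, choose presentations of $M$ and $M'$ with full boundaries. Their union along $t'$ is a simplicial complex and presents $M'\circ M$. The operations $\A[-]$ and $(-)^\vee$ commute with this gluing.
\end{proof}

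In particular $\Psi_t^t(1_\Sigma)$ is an idempotent. Let $H_t$ be its image. By \eqref{eq:compose}, $\Psi_t^{t'}(M)$ maps $H_t$ to $H_{t'}$, and the maps $\Psi_t^{t'}(1_\Sigma)$ form a transitive system of isomorphisms between the spaces $H_t$.

\begin{construction}\label{constr}
The \textsl{orbifold defect TQFT} $\zz_\A$ is given as follows.
\begin{enumerate}
\item For an object $\Sigma$, let $\zz_\A(\Sigma)=\operatorname{colim}_tH_t$, where $t$ runs over the presentations of $\Sigma$. This space is canonically isomorphic to each $H_t$.
\item For $M\colon\Sigma\to\Sigma'$, let $\zz_\A(M)$ be the map $H_t\to H_{t'}$ induced by $\Psi_t^{t'}(M)$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:main}
Let $\zz$ be a defect TQFT, or just a foam TQFT, of any dimension $n\geqslant2$. Let $\A$ be an orbifold datum of shape $K$ for $\zz$. Then Construction~\ref{constr} defines symmetric monoidal functors
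\[
\zz_\A\colon\Bfoam_n(K)\lra\Vect\qquad\text{and}\qquad\zz_\A^{\mathrm{str}}\colon\Bstr_n(K)\lra\Vect\,.
\]
If $\A$ is elementary and $K=\langle0\rangle$, then $\zz_\A$ is the orbifold TQFT of \cite{CRS}.
\end{theorem}

\begin{proof}
Equation \eqref{eq:compose} shows that $\zz_\A(M)$ is independent of $t,t'$ and that $\zz_\A$ preserves composition. It preserves identities because $\Psi_t^t(1_\Sigma)$ is the identity on $H_t$.

A disjoint union of presentations presents the disjoint union. Hence the monoidal structure of $\zz$ restricts to natural, associative and unital isomorphisms $H_t\otimes H_{t'}\cong H_{t\sqcup t'}$ and $\Bbbk\cong H_\varnothing$. The braiding is presented by two disjoint cylinders with their outgoing boundaries interchanged. Since $\zz$ is symmetric, it acts on $H_t\otimes H_{t'}$ by the flip.

The triangulations used in \cite{CRS} are presentations for $K=\langle0\rangle$, and the maps assigned to them there are our $\Psi_t^{t'}(M)$. This gives the last claim.
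\end{proof}

\subsection{Orbifold completion}\label{subsec:completion}

Since $\zz_\A$ is again a foam TQFT, the construction can be repeated. If $\B$ is a rule with $K$-coloured tiles, we define a rule with $D$-coloured tiles by
\[
(\A\circ\B)(y):=\A[\B(y)]\,.
\]
Then $(\A\circ\B)[T]=\A[\B[T]]$. If $\A$ and $\B$ are elementary, so is $\A\circ\B$.

Let $D_\orb^k$ be the set of orbifold data of shape $\langle k\rangle$ for $\zz$. Restriction to faces makes $D_\orb$ a label set. Each identity \eqref{eq:axiom} involves only one label and its faces. Therefore orbifold data of shape $K$ are the same as maps of label sets $K\to D_\orb$. Let $\mathcal U$ be the datum corresponding to the identity of $D_\orb$.

\begin{definition}
The \textsl{orbifold completion} of $\zz$ is $\zz_\orb:=\zz_{\mathcal U}\colon\Bfoam_n(D_\orb)\to\Vect$.
\end{definition}

\begin{theorem}\label{thm:completion}
Let $\zz$ be a foam TQFT and $\A$ an orbifold datum for $\zz$.
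\begin{enumerate}
\item Both $\zz$ and $\zz_\A$ factor through $\zz_\orb$.
\item If $\B$ is an orbifold datum of any shape for $\zz_\A$, then $\A\circ\B$ is an orbifold datum for $\zz$, and there is a monoidal natural isomorphism $(\zz_\A)_\B\cong\zz_{\A\circ\B}$.
\item The theories $\zz_\orb$ and $(\zz_\orb)_\orb$ factor through each other.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $h\colon K\to D_\orb$ correspond to $\A$. If $T$ presents $M$, then $h_*T$ presents $h_*M$, and $\mathcal U[h_*T]=\A[T]$. Hence $\zz_\A\cong\zz_\orb\circ h_*$.

Now consider the rule $\mathcal I(y)=y$ of shape $D$, for which $\mathcal I[T]=T$. The two sides of a neutral move have isomorphic dual foams by Theorem~\ref{thm:moves}, so $\mathcal I$ is an orbifold datum. Its maps $\Psi_t^{t'}(M)$ are $\zz(M)$, transported along $t^\vee\cong\Sigma$ and $t'^\vee\cong\Sigma'$. Thus $\zz\cong\zz_{\mathcal I}$, which factors through $\zz_\orb$.

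(ii) Let $T$ present a bordism labelled by the shape of $\B$, with incoming and outgoing boundaries $t,t'$. We compute $\zz_\A$ on the foam $\B[T]^\vee$ using its presentation $\B[T]$. This identifies $\zz_\A(\B[t]^\vee)$ with the image of an idempotent $e_t$ on $\zz(\A[\B[t]]^\vee)$. By \eqref{eq:compose}, the map
\[
f_T:=\zz\big((\A\circ\B)[T]^\vee\big)
\]
satisfies $f_T=e_{t'}f_Te_t$, and its restriction to the image of $e_t$ is $\zz_\A(\B[T]^\vee)$. So $f_T$ is determined by $\zz_\A(\B[T]^\vee)$, and the two maps have the same image.

Taking for $T$ the two sides of a neutral move, we see that \eqref{eq:axiom} for $\B$ implies \eqref{eq:axiom} for $\A\circ\B$. Taking for $T$ a cylinder, we see that the spaces $H_t$ for $(\zz_\A)_\B$ and for $\zz_{\A\circ\B}$ coincide. On these spaces both functors act by the maps $f_T$, and both monoidal structures are restricted from that of $\zz$.

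(iii) Part (i), applied to $\zz_\orb$, gives one direction. Let $\mathcal U'$ be the universal datum for $\zz_\orb$. Then $(\zz_\orb)_\orb\cong\zz_{\mathcal U\circ\mathcal U'}$ by (ii), and this factors through $\zz_\orb$ by (i).
\end{proof}

\subsection{Orbifold graph TQFTs}\label{subsec:graph}

Let $n=3$. We recall what we need from \cite{CMRSS1}. There $\zzhat$ is the line defect completion of a defect TQFT, in which every decorated disc is a line label, and states on the link of a point serve as point labels. Let $\A$ be a special orbifold datum for $\zzhat$. An object of $\wa$ is a line defect inside the surface defect $\A_2$, together with crossings that let it pass the line defect $\A_1$.

A $\wa$-coloured ribbon graph is represented by a diagram on an admissible skeleton, such as the Poincar\'e dual of an ordered triangulation. The diagram must be \textsl{positive}, meaning that strands only pass between compatibly oriented 2-strata, and it is framed by the normal of these strata. By \cite[Cor.\,4.13]{CMRSS1}, two such diagrams that represent the same graph and agree on the boundary have the same value under $\zzhat$. The functor \eqref{eq:graph} is the restriction of these values to the images of the cylinder idempotents.

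Let $K$ be the label set with vertices $0,1,2$, edges $01,02,12$, and triangles $x_\varnothing$ and $x_X$ for $X\in\wa$, all with this boundary. We turn a ribbon bordism without coupons into a $K$-foam as follows. Take a theta graph in a disc, with inner regions labelled $0,1$ and outer region labelled $2$. Use the framing to insert its product with each strand, in such a way that the strand lies in the wall $12$ and is framed by the coorientation of that wall. The two resulting triple lines are oriented oppositely. If the strand is coloured $X$, label the line parallel to it by $x_X$ and the other by $x_\varnothing$. After fixing such discs around the punctures of each object, we obtain a functor $\Theta$ from the coupon-free subcategory of $\Brib_3(\wa)$ to $\Bfoam_3(K)$.

\begin{proposition}\label{prop:graph}
There is an elementary orbifold datum $\A'$ of shape $K$ for $\zzhat$, equal to $\A$ on each vertex of $K$, such that $\zzhat_{\A'}\circ\Theta\cong\zzhat_\A^\Gamma$ on the coupon-free subcategory.
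\end{proposition}

\begin{proof}
Decorate the Poincar\'e dual of each ordered $K$-coloured simplex with $\A$. If its label is $x_X$, add a copy of the locus where the three weights agree, pushed slightly into the wall between colours $1$ and $2$. This is a point in the triangle, and an arc in each of the three tetrahedra. Orient it like the triple line and label it by $X$. An arc meets at most one dual 1-cell, where we insert the crossing of $X$. This passage is positive, since all 2-cells of the wall are cooriented from colour $1$ to colour $2$.

The decorated triangle is a line label of $\zzhat$. A decorated tetrahedron, with either orientation, evaluates to a state on its boundary and so gives a point label. This defines an elementary rule $\A'$. For every $T$, the map $\zzhat(\A'[T]^\vee)$ is the value of a positive diagram on the Poincar\'e dual of $T$. The diagram represents the framed tangle obtained by pushing the $x_X$-labelled lines of $T^\vee$ into the wall $12$. Relative to its endpoints, this tangle depends only on the foam $T^\vee$. Theorem~\ref{thm:moves}(ii) and \cite[Cor.\,4.13]{CMRSS1} therefore give \eqref{eq:axiom}.

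For each punctured surface $\Sigma$ choose a presentation $t$ of $\Theta\Sigma$. After sliding along the arcs $12$, the added points are the punctures of $\Sigma$. If $T$ presents $\Theta(M,\mathcal R)$ and extends these choices, then its diagram represents $\mathcal R$. Hence the two functors are restrictions of the same linear maps to the images of the same idempotents.
\end{proof}

A bordism with coupons is the composite of a coupon-free bordism with balls containing one coupon each, and each such ball gives a state on a punctured sphere. So Proposition~\ref{prop:graph} accounts for all of \eqref{eq:graph}, with coupons inserted as states. Its proof uses \cite[Cor.\,4.13]{CMRSS1} to check that objects of $\wa$ satisfy our axioms. Theorems~\ref{thm:main} and~\ref{thm:completion} do not depend on that result.

\appendix

\section{Proof of Theorem \ref{thm:moves}}\label{app}

We write joins by juxtaposition. A pure complex is identified with the mod 2 sum of its facets, so that $\partial$ satisfies the Leibniz rule; the boundary of a vertex is the sphere $\{\varnothing\}$. All steps below carry orientations along, and we do not mention them again.

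A new vertex $v$ is a \textsl{twin} of a vertex $u$ if the simplices containing $v$ are coloured by pulling back along $v\mapsto u$. A stellar subdivision at $\sigma$ is \textsl{neutral} if the new vertex is a twin of a vertex of $\sigma$.

\subsection{Stellar subdivisions}

Orderings play no role in this subsection.

\begin{lemma}\label{lem:stellar}
If $T'$ is a neutral stellar subdivision of $T$ at $\sigma$, there is an isomorphism $T'^\vee\cong T^\vee$ that is the identity on all simplices not containing $\sigma$.
\end{lemma}

\begin{proof}
Let the new vertex $v$ be a twin of $u$. Let $f_\varepsilon\colon|T'|\to|T|$ be linear on simplices, fix the old vertices, and send $v$ to $(1-\varepsilon)u+\varepsilon\hat\sigma$. For $0<\varepsilon<1$ this is a homeomorphism, while $T'^\vee$ is the pull-back of $T^\vee$ along $f_0$.

Let $\omega\in T'$ subdivide $\tau\in T$, and let $J$ be a non-empty set of colours of $\tau$. Consider the convex polytope
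\[
\omega_J^\varepsilon=\{p\in\omega\mid J\subset J(f_\varepsilon(p))\}\,.
\]
For $\varepsilon=0$, the weights map each open face of $\omega$ submersively onto an open simplex, and maximal weights are positive. So at every point of $\omega_J^0$ the active constraints, namely the vanishing of barycentric coordinates and the equalities between maximal weights, are independent. The face lattices of these polytopes and their incidences are therefore the same for all small $\varepsilon\geqslant0$, and empty polytopes stay empty. The induced isomorphism of derived subdivisions, followed by $f_\varepsilon$, is the required map.
\end{proof}

The next lemma is an easy case of the factorisation theorems of \cite{Mo,Wl}. We include the standard argument because we need all intermediate complexes to subdivide $U$.

\begin{lemma}\label{lem:factor}
A finite simplicial complex $U\subset\R^N$ is connected to any linear subdivision $W$ by stellar subdivisions and their inverses, through linear subdivisions of $U$.
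\end{lemma}

\begin{proof}
Choose finitely many affine functions $\ell_i$ such that every simplex of $W$ is an intersection of half-spaces $\pm\ell_i\geqslant0$. Their zero sets cut $|U|$ into a polytopal complex $\mathcal H$ refining $W$. Let $\mathcal P$ be its vertex set. For $Y\in\{U,W\}$ and $h\in\R^{\mathcal P}$, let $Y(h)$ be the subdivision given in each simplex of $Y$ by the lower convex hull of the points $(p,h(p))$.

The convex function $\sum_i|\ell_i|$ gives $U(h)=W(h)=\mathcal H$. Hence a small generic perturbation $h_1$ of it gives a triangulation $U(h_1)=W(h_1)$. If $h_0$ is generic, close to 0 on the vertices of $Y$ and close to 1 on the rest of $\mathcal P$, then $Y(h_0)=Y$. It remains to connect $Y(h_0)$ to $Y(h_1)$.

Each circuit, that is, each minimal affinely dependent subset $C\subset\mathcal P$, defines the hyperplane of those $h$ that are affine on $C$. Different circuits give different hyperplanes. Off these hyperplanes $Y(h)$ is a locally constant triangulation. Join $h_0$ to $h_1$ by a path that crosses one hyperplane at a time. At a crossing for $C$, the set of points of $\mathcal P$ lifting into a lower face contains no circuit other than $C$. So each cell is a simplex that persists on both sides, or a join of the convex hull of $C$ with a simplex $\tau$. Let $C=C_+\sqcup C_-$ be the Radon partition. On the two sides of the crossing, such a join is triangulated as $C_+\,\partial C_-\,\tau$ and as $\partial C_+\,C_-\,\tau$, cf.\ \cite[Ch.\,7]{GKZ}. Stellar subdivision at the common point of $C_+$ and $C_-$ makes the two triangulations equal.
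\end{proof}

A \textsl{carrier map} for a coloured triangulation $T$ is a function $\varphi$ that sends every point of $|T|$ to a vertex of its carrier. It defines a simplicial map $W\to T$, and hence a colouring, for every linear subdivision $W$. This colouring depends only on the colours of the vertices $\varphi(p)$. Thus the stellar subdivision of $\omega\in W$ at an interior point $p$ is neutral if
\begin{equation}\label{eq:good}
\varphi(p)\text{ has the same colour as }\varphi(q)\text{ for some vertex $q$ of }\omega\,.
\end{equation}
A \textsl{$\varphi$-chain} is a finite sequence of linear subdivisions of $T$ in which consecutive terms differ by a stellar subdivision satisfying \eqref{eq:good}, or by its inverse.

\begin{lemma}\label{lem:common}
Let $T,T'$ be coloured triangulations of a manifold with $T^\vee=T'^\vee$. There are carrier maps $\varphi,\varphi'$ and a common linear subdivision $W$ on which they induce the same colouring, together with a $\varphi$-chain from $T$ to $W$ and a $\varphi'$-chain from $T'$ to $W$. If $\partial T=\partial T'$, we can take $\varphi=\varphi'$ on the boundary.
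\end{lemma}

\begin{proof}
Let $\varphi(p)$ be a vertex of colour $\min J(p)$ in the carrier of $p$. Define $\varphi'$ in the same way, making the same choices on a common boundary. Let $W$ be a common linear subdivision of $\sd T$ and $\sd T'$.

Subdividing the simplices $\sigma\in T$ at $\hat\sigma$, in order of decreasing dimension, is a $\varphi$-chain from $T$ to $\sd T$, because $\varphi(\hat\sigma)$ is a vertex of $\sigma$. On a simplex $\hat\sigma_0\cdots\hat\sigma_j$ of $\sd T$, the set $J(p)$ consists of the colours of the smallest $\sigma_i$ at which $p$ has a non-zero coordinate. Hence on any simplex $\omega$ of a linear subdivision of $\sd T$, the sets $J(q)$ of the vertices are nested, and $J(p)$ is the smallest of them for interior points $p$. So \eqref{eq:good} always holds, and Lemma~\ref{lem:factor} continues the chain to $W$.

It remains to see that the colouring of $\omega\in W$ is determined by the foam. Let $q_0$ be a vertex of $\omega$ in a stratum of largest codimension, and let $x$ be the label of that stratum. Then $J(q_0)$ is the ordered set of regions at $q_0$, and it contains all other $J(q)$. The subset $J(q)$ records the germ of stratum in which the segment from $q_0$ to $q$ leaves $q_0$. The colouring of $\omega$ is given by $q\mapsto\min J(q)$ and the face of $x$ on the image of this map. This description does not refer to $T$.
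\end{proof}

\subsection{From stellar subdivisions to neutral moves}

We use the theorem of Adiprasito and Benedetti \cite{AB} that every PL ball or sphere has a shellable iterated derived subdivision. In particular it becomes shellable after finitely many stellar subdivisions. The induction below is modelled on Lickorish's proof of Pachner's theorem \cite{Li}. We only ever subdivide the link, since an inverse subdivision could create a simplex without a label.

\begin{lemma}\label{lem:star}
Let $T$ be an ordered coloured triangulation of an $m$-manifold. Let $\sigma L\subset T$ be an $m$-dimensional subcomplex, where $\sigma$ is a non-empty simplex and $L$ is a PL ball or sphere. Let $v$ be a twin of a vertex $u\in\sigma$, and extend the ordering to $v\sigma L$ in any way. Let $T'$ be obtained by replacing the ball $\sigma L$ with $v\,\partial(\sigma L)$. Then $T\sim T'$.
\end{lemma}

\begin{proof}
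We call this operation \textsl{starring $(\sigma,L)$ at $v$}.

Suppose first that $L$ has a shelling $\tau_1,\tau_2,\dots$, and put $L_i=\tau_1+\dots+\tau_i$. Let $R_i$ be the set of vertices $r\in\tau_i$ with $\tau_i\setminus r\in L_{i-1}$, where $R_1=\varnothing$. For $i>1$ the shelling property says that $R_i\notin L_{i-1}$. Assume that $\sigma L_{i-1}$ has been replaced by $v\,\partial(\sigma L_{i-1})$. The facets of $V=v\sigma\tau_i$ now present are $V\setminus v$ and the $V\setminus r$ with $r\in R_i$. They form $P\,\partial Q$, where
\[
Q=\{v\}\cup R_i\,,\qquad P=\sigma\cup(\tau_i\setminus R_i)\,,
\]
and $Q$ is not present. The corresponding Pachner move is neutral, since $u\in P$ and $v\in Q$. After it, $\sigma L_i$ has been replaced by $v\,\partial(\sigma L_i)$. This proves the lemma for shellable $L$.

For general $L$, let $\tilde L$ be the stellar subdivision of $L$ at a simplex $\rho$, with new vertex $w$, and put $\Lambda=\lk_L\rho$. Make $w$ a twin of a vertex of $\rho$ and put it last among the vertices of its colour. This colours and orders $v\sigma L\cup wv\sigma\rho\Lambda$, which contains every new simplex used below. Consider three starrings:
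\begin{enumerate}[label=(\alph*)]
\item in $T$, star $(\sigma\rho,\Lambda)$ at $w$;
\item in the result, star $(\sigma,\tilde L)$ at $v$;
\item in $T'$, star $(v\rho,\partial(\sigma\Lambda))$ at $w$.
\end{enumerate}
We have $\tilde L=L+\partial(w\rho)\Lambda$. So (a) turns $\sigma L$ into $\sigma\tilde L+w\rho\,\partial(\sigma\Lambda)$, and (b) turns this into
\[
v\,\partial(\sigma\tilde L)+w\rho\,\partial(\sigma\Lambda)
=v\,\partial(\sigma L)+\big(v\rho+w\,\partial(v\rho)\big)\,\partial(\sigma\Lambda)\,.
\]
The link of $\rho$ in $\partial(\sigma L)$ is $\partial(\sigma\Lambda)$, so the right-hand side is also the result of (c). Thus the lemma holds for $L$ if it holds for (a), (b) and (c).

For spheres we prove the claim for all $L=L'S$, where $L'$ is a sphere and $S$ is a shellable sphere, possibly $\{\varnothing\}$. We use induction on $\dim L'$, and for fixed dimension on the least number of stellar subdivisions that make $L'$ shellable. If this number is 0, then $L$ is shellable. Otherwise let $\rho\in L'$ be the first simplex to be subdivided, and put $\Lambda'=\lk_{L'}\rho$. The links in (a) and (c) are $\Lambda'S$ and $\Lambda'(\partial\sigma\,S)$, where $\dim\Lambda'<\dim L'$. The link in (b) needs one subdivision fewer. This settles the case of spheres.

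For balls we use induction on $\dim L$ and then on the number of subdivisions. The link in (a) is a sphere or a ball of smaller dimension, the link in (c) is a sphere, and the link in (b) needs one subdivision fewer.
\end{proof}

\begin{lemma}\label{lem:order}
Let $T$ be a coloured triangulation with full boundary. Every ordering of $\partial T$ extends to $T$, and any two extensions are related by $\sim$.
\end{lemma}

\begin{proof}
Enumerate the interior vertices. Within each colour of each simplex, put the boundary vertices first and the interior vertices after them, in the order of the enumeration. The boundary vertices of a simplex span a simplex of $\partial T$, so their order is given. This defines an extension.

Now start from any extension. For each interior vertex $u$ in turn, star $(u,\lk u)$ at a twin of $u$ that is placed last in its colour, and rename the twin $u$. This leads to the ordering just described, and Lemma~\ref{lem:star} applies to each step.
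\end{proof}

\subsection{Collars and the proof of part (ii)}\label{app:boundary}

The chains of Lemma~\ref{lem:common} may subdivide the boundary. To keep the boundary fixed we attach a collar. Let $t$ be an ordered coloured triangulation of a closed manifold, and enumerate its vertices $u_1,u_2,\dots$ arbitrarily. Triangulate $|t|\times[0,1]$ by the simplices
\begin{equation}\label{eq:collar}
\{u_j\mid u_j\in\tau,\ j\leqslant i\}\cup\{u_j'\mid u_j\in\tau,\ j\geqslant i\}\,,
\end{equation}
where $\tau$ is a facet of $t$, $u_i\in\tau$, and primes mark the end $|t|\times\{1\}$.

Let $W$ be a coloured triangulation whose boundary is a linear subdivision of $t$, coloured by a carrier map $\varphi$. Glue the primed end of the collar to $\partial W$, and subdivide each simplex \eqref{eq:collar} as the join of its unprimed face with its subdivided primed face. Colour the collar by pulling back along the map to $t$ that fixes the $u_j$ and equals $\varphi$ on $\partial W$. The result $W^+$ has full boundary $t$. By Lemma~\ref{lem:order} it has a well-defined class under $\sim$.

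\begin{lemma}\label{lem:collar}
Let $T$ be an ordered coloured triangulation with boundary $t$. If there is a $\varphi$-chain from $T$ to $W$, then $T\sim W^+$.
\end{lemma}

\begin{proof}
For $i=1,2,\dots$ star $(u_i,\lk u_i)$ at a twin $u_i'$ of $u_i$. Here the link is a ball. The step renames $u_i$ as $u_i'$ in all existing facets and adds $u_i'\tau$ for every facet $\tau$ of $t$ containing $u_i$. After the last step the added simplices are those in \eqref{eq:collar}. So $T\sim T^+$ by Lemma~\ref{lem:star}.

By \eqref{eq:good}, each stellar subdivision in the chain becomes a neutral stellar subdivision at an interior simplex once collars are attached. Lemmas~\ref{lem:star} and~\ref{lem:order} give $T^+\sim W^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}(ii)]
Consider a neutral move, and let $p\in P$ and $q\in Q$ have the same colour. Subdividing $P$ at a twin of $p$ before the move, or $Q$ at a twin of $q$ after it, gives the same coloured complex $v\,\partial P\,\partial Q$. Since $P$ and $Q$ are interior simplices, Lemma~\ref{lem:stellar} shows that the dual foams are isomorphic relative to the boundary.

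Conversely, use the given isomorphism to identify $T^\vee$ with $T'^\vee$, and take $\varphi,\varphi',W$ from Lemma~\ref{lem:common}. The two carrier maps give the same $W^+$. By Lemma~\ref{lem:collar}, $T\sim W^+\sim T'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strat}]
We use carrier maps that preserve levels. Any presentation of the bordism has a linear subdivision $W$ whose boundary subdivides $t$ and carries the colouring induced from $t$. Then $W^+$ presents the bordism with an external collar attached, which is isomorphic to the bordism itself.

Two presentations $T,T'$ extending $t$ have a common linear subdivision $W$ with the same induced colouring. An interior point of a simplex in a flag-like triangulation has the level of one of its vertices, so \eqref{eq:good} always holds. Lemmas~\ref{lem:factor} and~\ref{lem:collar} give $T\sim W^+\sim T'$.
\end{proof}

\subsection{The proof of part (i)}

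Call a foam \textsl{standard} if it is isomorphic to $\delta^\vee$ for a single coloured simplex $\delta$. Note that $\delta^\vee$ is the cone with apex $\hat\delta$ on its boundary. By the chart in Lemma~\ref{lem:dual} and the uniqueness of cone neighbourhoods, the standard foams are the closed cone neighbourhoods of the origin in the spaces $E_x\times\R^l$. Equivalently, they are the products of a cube with a closed cone neighbourhood of the origin in $E_x$. So the product of a standard foam with an interval is standard, and so is a closed cone neighbourhood of the origin in $E_x\times\R^{l-1}\times\R_{\geqslant0}$.

\begin{lemma}\label{lem:block}
Let $N$ be a foam, triangulated so that the closures of its strata are subcomplexes. For each simplex $\omega$, the closed dual cell $\omega_N^*$ with its induced stratification is a standard foam.
\end{lemma}

\begin{proof}
Let the interior of $\omega$ lie in a stratum labelled $x\in K^k$, and number the regions along it by $[k]$. Near an interior point of $\omega$, let $N_J$ be the intersection of the closed regions in $J$. By the local model, the sets $N_J$ are manifolds, and so are the sets $N_J\cap\partial N$ if $\omega\subset\partial N$. This family is closed under intersections, and the boundary of each member is the union of the smaller members. The simplex $\omega$ is interior to the smallest member and lies in the boundary of all the others.

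Hence the link of $\omega$ in $N$ is a union of corresponding pieces. The smallest is a PL sphere, possibly empty. Every other piece is a PL ball whose boundary is the union of the smaller pieces. Put $l=\dim N-k-\dim\omega$. The link of the origin in $E_x\times\R^l$, or in $E_x\times\R^{l-1}\times\R_{\geqslant0}$ if $\omega\subset\partial N$, has the same description with the same dimensions. A homeomorphism of the two smallest pieces extends over the balls one at a time by coning. So the two links are isomorphic. The claim follows, because $\omega_N^*$ is the stratified cone on the link of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}(i)]
Triangulate $M$ so that the closures of its strata and the simplices of $t$ are subcomplexes. Attach an external collar $t^\vee\times[0,1]$ along $t^\vee\times\{1\}$. This does not change $M$ up to isomorphism relative to the boundary. The enlarged foam is a regular complex of PL balls with the following cells:
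\begin{itemize}
\item the simplices $\sigma\times\{0\}$ and the prisms $\sigma\times[0,1]$, for $\sigma\in t$;
\item the dual cells $\omega^*_N$, where $N$ is $M$ or one of the foams $\sigma^\vee\times\{1\}$, and $\omega\subset N$.
\end{itemize}
All cells are standard foams, by Lemma~\ref{lem:block} and the remarks before it.

We triangulate the boundary by $t$ and treat the remaining cells in order of increasing dimension. A 0-cell is a vertex with its label. Let $B$ be a cell of positive dimension, and suppose that $\partial B$ has been identified with $X^\vee$ for a coloured triangulation $X$. We have $B\cong\delta^\vee$ for a simplex $\delta$ with label $x\in K^k$. Numbering the regions of $B$ lifts $B$ to a $\langle k\rangle$-foam, and it lifts the colourings of $X$ and $\delta$ to $\langle k\rangle$-colourings. We work with these lifts.

By Lemma~\ref{lem:common}, $X$ and $\partial\delta$ are connected by neutral stellar subdivisions and their inverses. Let $v$ be a new vertex of colour 0. Taking joins with $v$ connects $vX$ to $v\,\partial\delta$ in the same way, and $v\,\partial\delta$ is a neutral stellar subdivision of $\delta$. By Lemma~\ref{lem:stellar},
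\[
(vX)^\vee\cong\delta^\vee\cong B\,.
\]
Since $B$ is the cone on its boundary, we can compose with the cone on an automorphism of $\partial B$ so that this isomorphism extends the given one on $X^\vee$. We triangulate $B$ by $vX$ and return to $K$-labels via $x$.

After the last cell we have a coloured triangulation $T$ with $T^\vee\cong M$ relative to the boundary. Every simplex outside $t$ contains one of the cone points, so $t$ is full. Lemma~\ref{lem:order} extends the ordering of $t$ to $T$.
\end{proof}

\end{document}
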